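\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\zz}{\mathfrak z}
\newcommand{\s}{\mathfrak s}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\PP}{\mathcal P}

\title{Classification of soliton hierarchies associated with\\ simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, up to differential substitutions, the local soliton hierarchies that the Tu scheme produces from the spectral matrices $\lambda a+u$, where $a$ is any nonzero semisimple element of any complex simple Lie algebra. We prove that every nondegenerate analytic substitution between their dispersive flows, of any order and not assumed invertible, is a Schlesinger transformation followed by an isomorphism of Lie algebras. Hence the hierarchy determines the Lie algebra, and determines $a$ up to scaling and automorphisms. For $\mathfrak{sp}(6)$ the distinct hierarchies form a weighted projective plane, in which the two hierarchies of Bi, Ruan, Yuan and Zhang give the same point. Finally, we find all nondegenerate substitutions between the Kronecker product couplings and show that these couplings cannot be decoupled.
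\end{abstract}

\section{Introduction}

Lie algebras are a principal source of soliton equations, since a suitable spectral matrix in a loop algebra leads to a whole hierarchy. Different matrices can nevertheless give the same equations in different variables, and the change of variables may involve derivatives, as the Miura transformation does. A complete account of the hierarchies attached to a Lie algebra therefore has two parts: to construct them, and to decide which of them are distinct.

The construction is usually carried out by the Tu scheme \cite{Tu}. Starting from
\[
\phi_x=U\phi,\qquad \phi_t=V\phi,
\]
one solves $V_x=[U,V]$ by a series in $\lambda^{-1}$ and inserts the polynomial part of $\lambda^nV$ into $U_t-V_x+[U,V]=0$. The trace identity then gives a Hamiltonian form. We take $U=\lambda a+u$, where $a\ne0$ is a semisimple element of a complex simple Lie algebra $\g$ and $u$ takes values in $[a,\g]$. The scheme gives a local flow $u_t=K_n(b)$ for each $n\ge0$ and each $b$ in the centre $\zz$ of the centralizer of $a$.

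In \cite{DS}, Drinfeld and Sokolov constructed such flows by formal dressing. In \cite{FK}, Fordy and Kulish treated Hermitian symmetric spaces, and nonregular $a$ was studied further by Terng and Uhlenbeck \cite{TU}. In \cite{DKV}, De Sole, Kac and Valeri proved bi-Hamiltonian integrability for regular $a$. In \cite{BRYZ}, Bi, Ruan, Yuan and Zhang obtained two twelve-field hierarchies from $\mathfrak{sp}(6)$, presented as distinct, together with Hamiltonian forms and a coupling built by the Kronecker product \cite{MG}.

Differential substitutions are the usual means of comparing integrable equations \cite{MSY}; a recent example is the classification in \cite{MNW}. Particular substitutions of the above flows are well known. Schlesinger transformations go back, in this setting, to Jimbo and Miwa \cite{JM}, and their description by Birkhoff factorization to Bergvelt and ten Kroode \cite{BK}. In \cite{SY}, Svinolupov and Yamilov found explicit invertible substitutions for the Schr\"odinger systems of unital Jordan algebras. These works construct transformations. To our knowledge it has not been shown that there are no others, or that different pairs $(\g,a)$ give inequivalent equations.

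We prove both statements. Call $K_n(b)$ \emph{dispersive} if $n\ge2$ and $\ad b$ is invertible on $[a,\g]$; for example, $b=a$ is allowed. Our main result, Theorem \ref{main}, says that the nondegenerate substitutions from a dispersive flow of $(\g,a)$ to a flow $\tilde K_{\tilde n}(\tilde b)$ of $(\tilde\g,\tilde a)$ exist only for $\tilde n=n$, and are exactly
\[
\tilde u=\varphi(\sigma_\mu(u)),\qquad \mu\in Q^\vee\cap\zz,\qquad
\varphi(a)=c\tilde a,\quad \varphi(b)=c^n\tilde b\quad(c\ne0).
\]
Here $\varphi:\g\to\tilde\g$ is an isomorphism, $Q^\vee$ is the coroot lattice and $\sigma_\mu$ is a Schlesinger transformation. No Lax pair is assumed to be preserved; we recover it from the recursion operators. The formal analysis of these operators follows \cite{MSY}, and rational operators are understood as in \cite{DKV,Car}. We do not classify nonlocal flows, or substitutions that involve $x,t$ explicitly.

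Sections \ref{s21} and \ref{s22} set up the hierarchies and find their rational recursion operators. Section \ref{s23} constructs $\sigma_\mu$, Section \ref{s24} proves the classification, and Section \ref{s25} applies it to $\mathfrak{sp}(6)$. Section \ref{s3} treats the integrable couplings.

\section{Soliton Hierarchies Associated with a Simple Lie Algebra}

In this section we construct the hierarchies and their Hamiltonian forms, and then determine all nondegenerate substitutions between them.

\subsection{The Hierarchy and Its Hamiltonian Structure}\label{s21}

To cover the couplings at the same time, in Sections \ref{s21} and \ref{s22} we let $\g=\s\otimes A$, where $\s$ is complex simple and $A$ is $\C$ or $\C[\varepsilon]/(\varepsilon^2)$. In the first case $\langle\,,\rangle$ is a nondegenerate invariant form on $\s$. In the second it is the coefficient of $\varepsilon$ in the $A$-bilinear extension of that form. We write $A(\lambda)=A\otimes\C(\lambda)$.

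Fix a nonzero semisimple $a\in\s$, and put
\[
\kk=\ker\ad a,\qquad \mm=[a,\g],\qquad J=\ad a|_{\mm},\qquad \zz=\text{the centre of }\kk\cap\s .
\]
Let $\pi_0$ and $\pi$ be the projections of $\g=\kk\oplus\mm$ onto $\kk$ and $\mm$. The ideal $\mm+[\mm,\mm]$ equals $\g$. So $\mm$ generates $\g$, and $\kk$ is spanned by brackets of eigenvectors of $J$ with opposite eigenvalues. By Burnside's theorem, $\ad\g$ generates $\operatorname{End}(\s)\otimes A$. Hence its commutant is $A$, and the only possible nonzero proper ideal of $\g$ is $\varepsilon\g$. The same holds over $\C(\lambda)$.

Let $u$ be an $\mm$-valued field and $\PP$ the ring of differential polynomials in its components. Let $\F$ be the field of germs, at a fixed point of the jet space, of meromorphic functions of finitely many of the variables $u_i^{(l)}$. The total derivative is written $\partial$ or as a subscript $x$. For $K\in\mm\otimes\F$, let $K'$ be its Fr\'echet derivative and $D_K$ the derivation that commutes with $\partial$ and satisfies $D_Ku=K$. Put
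\[
U=\lambda a+u,\qquad \nabla=\partial-\ad U,\qquad z=\lambda^{-1}.
\]
As in \cite{DS}, there are unique series $T=\sum_{j\ge1}T_jz^j$ and $h=\sum_{j\ge1}h_jz^j$, with $T_j\in\mm\otimes\PP$ and $h_j\in\kk\otimes\PP$, such that
\begin{equation}\label{dress}
e^{\ad T}\circ\nabla\circ e^{-\ad T}=\partial-\ad(\lambda a+h).
\end{equation}
Indeed, the coefficient of $z^j$ determines $JT_{j+1}+h_j$ from the earlier coefficients. If $u^{(l)}$ has weight $l+1$, then $T_j$ has weight $j$, and
\begin{equation}\label{first}
T_j=J^{-j}u^{(j-1)}+\text{nonlinear terms of lower order},\qquad h_1=\tfrac12\pi_0[J^{-1}u,u].
\end{equation}
For $b\in\zz$, the series $V(b)=e^{-\ad T}b=\sum V_jz^j$ satisfies $\nabla V(b)=0$. Let $V^+$ be the polynomial part of $\lambda^nV(b)$. The zero curvature equation becomes
\begin{equation}\label{flow}
u_t=K_n(b)=\nabla V^+=[a,V_{n+1}]=\ad b\,J^{-n}u^{(n)}+\text{nonlinear terms}.
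\end{equation}
This expression is homogeneous of weight $n+1$.

Apply a derivation $d$ that commutes with $\partial$ to \eqref{dress}, and pair with $b$. Modulo total derivatives we get $d\langle b,\lambda a+h\rangle\equiv\langle V(b),dU\rangle$. Taking $d=D_G$ for arbitrary $G$, and then $d=\partial/\partial\lambda$, gives the known Hamiltonian form
\begin{equation}\label{ham}
K_n(b)=J\frac{\delta H_n}{\delta u},\qquad H_n=\langle b,h_{n+1}\rangle\equiv-\frac{\langle a,V_{n+2}\rangle}{n+1}.
\end{equation}
(The denominator $n+2$ in \cite{BRYZ} should be $n+1$.) The Fr\'echet derivative of a gradient is self-adjoint, so each flow $K$ satisfies
\begin{equation}\label{noether}
K'J+JK'^*=0 .
\end{equation}

\subsection{The Recursion Operators}\label{s22}

Let $\D=\F[\partial]$, and let $\Q\subset\F((\partial^{-1}))$ be its skew field of fractions. Write $\D^\mm$ and $\Q^\mm$ for columns indexed by a basis of $\mm$. A matrix with entries in $\Q$ is called \emph{rational}. A \emph{recursion operator} of $K$ is a pseudodifferential matrix $R$ with $D_K(R)=[K',R]$. These operators form an algebra.

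\begin{lemma}\label{jet}
\begin{enumerate}
\item[(a)] Let $X$ be a vector over $\F(\lambda)$ such that $X_x$ is a polynomial in $X$ and $u$ with coefficients in $\C(\lambda)$. Then $X$ has entries in $\C(\lambda)$.
\item[(b)] Let $X$ be a vector over $\F$, and $C$ a matrix of polynomials in $u$. If $X_x+CX$ has entries in $\PP$, then so does $X$.
\item[(c)] A tensor on $\g$ over $\F(\lambda)$ that is annihilated by $\nabla$ has entries in $\C(\lambda)$ and is $\g$-invariant. The same holds with $\lambda$ replaced by a complex number.
\item[(d)] A $\nabla$-stable subspace of $\g\otimes\F(\lambda)$ is spanned by an ideal of $\g\otimes\C(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $X$ depends on the jet variables, and let $l\ge0$ be the highest order that occurs. Then $\partial X/\partial u_i^{(l)}=\partial X_x/\partial u_i^{(l+1)}$. In (a) the right side vanishes, which is a contradiction. In (b) it has entries in $\PP$. So subtracting a vector over $\PP$ removes the dependence on $u^{(l)}$, and we conclude by induction.

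In (c) the tensor is constant by (a). The coefficients of $u$ in its equation show that it is invariant under $\mm$, hence under $\g$. In (d), write the subspace as the graph of a matrix $X$. Stability is a Riccati equation for $X$, so $X$ is constant by (a). The resulting subspace over $\C(\lambda)$ is stable under $\ad\mm$, hence is an ideal.
\end{proof}

Define the operators
\[
L=(\partial-\pi\ad u-\ad u\,\partial^{-1}\pi_0\ad u)J^{-1},\qquad E=\pi+\ad u\,\partial^{-1}\pi_0 .
\]
The first is the usual recursion operator. Its leading term is $J^{-1}\partial$, so $f(L)$ is defined and rational for all $f\in A(\lambda)$. Checking on $\mm$ and on $\kk$ separately gives $E\circ\nabla=(L-\lambda)J\pi$. For $\g$-valued columns $v_j$ of operators, put
\[
\iota\Big(\sum v_j\lambda^j\Big)=\sum L^jEv_j\in\Q^\mm .
\]
Then $\iota(\nabla\circ v)=0$. Now let $M=\g\otimes\F[\lambda]$. For $v\in M$ we have $\nabla\circ v=v\partial+\nabla v$, so
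\begin{equation}\label{iota}
\iota(v)\partial=-\iota(\nabla v),\qquad \iota(\lambda v)=L\iota(v),\qquad \iota(e)=e\quad(e\in\mm).
\end{equation}
Thus $\iota$ is right $\D$-linear if we put $v\cdot\partial=-\nabla v$, and $\iota(\mm\cdot\D)=\D^\mm$. We extend $\iota$ to $\hat M=M\otimes_{\C[\lambda]}\C(\lambda)$ by $\iota(v/p)=p(L)^{-1}\iota(v)$.

\begin{lemma}\label{module}
\begin{enumerate}
\item[(a)] The map $\iota$ is injective on $\hat M$.
\item[(b)] The module $M$ is generated by $\mm$ under $\D$ and $\lambda$.
\item[(c)] If $f\in A(\lambda)$ and $f(L)$ is a differential operator, then $f\in A$.
\item[(d)] $L$ is a recursion operator of every flow \eqref{flow}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel in $M$ is a $\nabla$-stable $\F[\lambda]$-module. If it is nonzero, then by Lemma \ref{jet}(d) it contains an element of $\mm\otimes\F[\lambda]$ with top term $v_d\lambda^d\ne0$. But the image of that element has leading term $J^{-d}v_d\partial^d\ne0$.

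(b) The submodule generated by $\mm$ contains $\mm\otimes\F[\lambda]$. Applying $\nabla$ repeatedly to $e\in\mm$ shows that it contains every $\pi_0[u^{(l)},e]$. The vectors $u^{(l)}$ span $\mm\otimes\F$, and $\pi_0[\mm,\mm]=\kk$.

(c) By (a), $fe\in\mm\cdot\D$ for all $e\in\mm$. So $f$ is a polynomial, with top term $f_d\lambda^d$, say. Every $v\in\mm\cdot\D$ satisfies $\langle V(a),v\rangle=O(z)$, because this holds on $\mm\otimes\F$ and $\langle V(a),\nabla v\rangle=\langle V(a),v\rangle_x$. Since $V(a)=a+uz+\cdots$, we have $\langle V(a),fe\rangle=\lambda^{d-1}\langle u,f_de\rangle+\cdots$. Hence $d=0$.

(d) Linearizing $K=\nabla V^+$ gives $K'=\nabla\circ(V^+)'+\ad V^+|_\mm$. Hence $K'e=\iota([V^+,e])$ for $e\in\mm$. Put $\Xi=D_K-\ad V^+$, which commutes with $\nabla$ and $\lambda$. Put $\Theta y=D_K(y)-K'y$ for $y\in\Q^\mm$. Both maps obey the same Leibniz rule for right multiplication by $\D$. So $\iota\Xi-\Theta\iota$ is $\D$-linear, and it vanishes on $\mm$.

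For each $v\in M$, clearing denominators in $\iota(v)$ and using (a) gives $0\ne B\in\D$ with $v\cdot B\in\mm\cdot\D$. Therefore $\iota\Xi=\Theta\iota$ on $M$. Taking $v=e$ and $v=\lambda e$, we get $\Theta(Le)=L\Theta(e)$, which is $D_K(L)=[K',L]$.
\end{proof}

\begin{proposition}\label{rec}
The rational recursion operators of a dispersive flow are exactly the $f(L)$ with $f\in A(\lambda)$. The differential ones are the constants in $A$.
\end{proposition}

\begin{proof}
By homogeneity, $K'=\Lambda\partial^n+C\partial^{n-1}+\cdots$, where $\Lambda=\ad b\,J^{-n}$ is semisimple and invertible and $C$ is linear in $u$. Let $R=\sum_{i\ge0}R_i\partial^{N-i}$ be any recursion operator, with $R_0\ne0$. Since $n\ge2$, the coefficient of $\partial^{N+n-i}$ in its equation is
\begin{equation}\label{coef}
[\Lambda,R_i]+n\Lambda(R_{i-1})_x+[C,R_{i-1}]=F_i .
\end{equation}
Here $F_0=F_1=0$, and $F_i$ has entries in $\PP$ whenever $R_0,\dots,R_{i-2}$ do.

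Split each matrix as $X^d+X^o$ along the kernel and image of $\ad\Lambda$. The case $i=0$ gives $R_0^o=0$. The $d$-part for $i=1$ shows, by Lemma \ref{jet}(a), that $R_0$ is constant. Suppose that $R_0,\dots,R_{i-2}$ and $R_{i-1}^o$ have entries in $\PP$. The $d$-part of \eqref{coef} and Lemma \ref{jet}(b) give the same for $R_{i-1}^d$. The $o$-part then gives it for $R_i^o$. So all coefficients of $R$ lie in $\PP$.

Setting $u=0$ is therefore a homomorphism on the algebra of recursion operators. It is injective, because $R_0$ is constant, and it sends $L$ to $J^{-1}\partial$. Hence $R\mapsto LRL^{-1}$ is annihilated by a polynomial with simple roots. The components of a rational $R$ in the eigenspaces of this map are again rational recursion operators. So we may assume that $R$ is rational and $RL=\zeta LR$ with $\zeta\in\C^*$.

Put $M_1=\{v\in M:R\iota(v)\in\iota(M)\}$. By \eqref{iota}, it is stable under $\D$ and $\lambda$. For each $e\in\mm$ there is $0\ne B\in\D$ with $ReB\in\D^\mm$, and then $e\cdot B\in M_1$. If $e\in\s$ is an eigenvector of $J$, the top coefficient of $e\cdot B$ in $\lambda$ is a nonzero $\F$-multiple of $e$. So $M_1$ lies in the span of no proper ideal. By Lemma \ref{jet}(d), it spans $\g\otimes\F(\lambda)$.

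Thus $\iota^{-1}R\iota$ has the form $v(\lambda)\mapsto Y(\lambda)v(\zeta\lambda)$, where $Y$ is a matrix over $\F(\lambda)$. It commutes with $\nabla$, which means
\[
Y_x=\ad U(\lambda)\,Y-Y\ad U(\zeta\lambda).
\]
By Lemma \ref{jet}(a), $Y$ has entries in $\C(\lambda)$. It then commutes with $\ad\mm$, so $Y=f\in A(\lambda)$, and $(1-\zeta)f=0$. Hence $R-f(L)$ annihilates $\iota(M_1)$. This set contains a column $eB$ with $B\ne0$ for each $e\in\mm$, so $R=f(L)$. The remaining claims are Lemma \ref{module}(c),(d).
\end{proof}

\subsection{The Schlesinger Transformations}\label{s23}

For the rest of this section $A=\C$, so $\g$ is simple. A \emph{substitution} from $u_t=K$ to $\tilde u_t=\tilde K$ is a vector $\tilde u=\Psi$ with entries in $\F$ such that $D_K\Psi=\tilde K(\Psi)$. It is \emph{nondegenerate} if its components and their total derivatives are functionally independent. Equivalently, the rows of $\Psi'$ are independent over $\D$, so that $\Psi'$ has a rational right inverse.

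An isomorphism $\varphi:\g\to\tilde\g$ with $\varphi(a)=c\tilde a$ gives a linear substitution. Comparing \eqref{dress} for $\lambda$ and $c\lambda$ shows that it sends
\begin{equation}\label{lin}
K_n(b)\longmapsto c^{-n}\tilde K_n(\varphi b).
\end{equation}
We now construct nonlinear substitutions by Birkhoff factorization, following the idea of \cite{JM,BK}.

Choose a Cartan subalgebra containing $a$, and hence $\zz$. Let $Q^\vee$ be its coroot lattice; then $Q^\vee\cap\zz$ has rank $\dim\zz$. If $\mu$ lies in this subalgebra and $\ad\mu$ has integer eigenvalues, we write $\lambda^\mu=\lambda^{\ad\mu}$. For a field $F\supset\C$, put $G_1(F)=\exp\ad(z\g\otimes F[[z]])$. This is the group of automorphisms of the form $1+O(z)$. Call $g\in G_1(F)$ \emph{$\mu$-regular} if
\begin{equation}\label{birk}
g\lambda^\mu=YP,\qquad Y^{\pm1}\text{ polynomial in }\lambda,\qquad P=1+O(z).
\end{equation}
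The matrices $Y$ and $P$ are then unique. They are automorphisms: the bracket $Y^{-1}[Y\cdot,Y\cdot]=P[P^{-1}\cdot,P^{-1}\cdot]$ is polynomial in $\lambda$ and equals $[\cdot,\cdot]+O(z)$.

The Birkhoff--Grothendieck theorem \cite{HM} says that an invertible matrix over $F((z))$ is a product $Y\diag(\lambda^{d_i})P$, with $Y$ invertible over $F[\lambda]$ and $P$ invertible over $F[[z]]$. For $g\lambda^\mu$ we have $\sum d_i=0$. So $g$ is $\mu$-regular exactly when no nonzero $y\in\g\otimes F[\lambda]$ satisfies $\lambda^{-\mu}g^{-1}y=O(z)$. Such a $y$ has bounded degree. Regularity is therefore a Zariski open rank condition on finitely many coefficients of $\log g$, and it does not depend on the field.

\begin{lemma}\label{reg}
Let $\mu\in\zz$, and let $\ad\mu$ have integer eigenvalues. Then $e^{-\ad T}$ is $\mu$-regular if and only if $\mu\in Q^\vee$.
\end{lemma}

\begin{proof}
Suppose that \eqref{birk} holds. Then $Y$ is a morphism from the affine line over $\bar F$ to the adjoint group. In characteristic zero this line has no nontrivial connected finite \'etale cover, so $Y$ lifts to the simply connected group. The exponentials $g$ and $P$ also lift. Hence $\lambda^\mu$ lifts to an $\bar F((z))$-point of the maximal torus of that group. Evaluating characters and taking orders in $z$ shows that all weights are integral on $\mu$. So $\mu\in Q^\vee$.

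Conversely, let $\Sigma$ be the set of $\mu$ in the Cartan subalgebra for which some element of $G_1(\C)$ is $\mu$-regular. It contains each coroot, by the following identity in the corresponding $SL_2$:
\[
\begin{pmatrix}1&0\\ z&1\end{pmatrix}\begin{pmatrix}\lambda&0\\0&z\end{pmatrix}
=\begin{pmatrix}\lambda&-1\\1&0\end{pmatrix}\begin{pmatrix}1&z\\0&1\end{pmatrix}.
\]
Rewriting \eqref{birk} as $P\lambda^{-\mu}=Y^{-1}g$ shows that $\Sigma=-\Sigma$. Given $\mu,\nu\in\Sigma$, openness lets us choose $P$ both $(-\mu)$-regular and $\nu$-regular. Then $g\lambda^\mu=YP$ for some $g$ and $Y$, and $g\lambda^{\mu+\nu}=YP\lambda^\nu$ factors. So $\Sigma$ is a group containing $Q^\vee$.

For $\mu\in Q^\vee\cap\zz$, write a $\mu$-regular element as $e^{-\ad T^\circ}k$, with $T^\circ\in z\mm[[z]]$ and $k\in\exp\ad(z\kk[[z]])$. Since $k$ commutes with $\lambda^\mu$, the first factor is $\mu$-regular. By \eqref{first}, $T^\circ$ is a value of $T$. Openness now shows that $e^{-\ad T}$ is $\mu$-regular.
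\end{proof}

For $\mu\in Q^\vee\cap\zz$ we thus have $e^{-\ad T}\lambda^\mu=Y_\mu P$ over the field of rational functions of the jets. Write $P=\exp\ad(p_1z+\cdots)$. Since $\mu$ commutes with $a$ and $h$, equation \eqref{dress} gives
\[
Y_\mu^{-1}\circ\nabla\circ Y_\mu=P\circ(\partial-\ad(\lambda a+h))\circ P^{-1}.
\]
The left side is polynomial in $\lambda$. The right side is $\partial-\ad(\lambda a+[p_1,a]+O(z))$. So both equal $\partial-\ad(\lambda a+\hat u)$, where
\[
\hat u=\sigma_\mu(u):=[p_1,a].
\]
The same definition applies to any potential, in any differential field, for which $e^{-\ad T}$ is $\mu$-regular. The result lies in the differential field generated by that potential.

\begin{proposition}\label{schl}
The maps $\sigma_\mu$, $\mu\in Q^\vee\cap\zz$, satisfy $\sigma_0=\mathrm{id}$ and $\sigma_\nu\circ\sigma_\mu=\sigma_{\mu+\nu}$. Each is a birational substitution from every flow \eqref{flow} to itself.
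\end{proposition}

\begin{proof}
A hat denotes evaluation at $\hat u$. The automorphism $k=e^{\ad\hat T}P$ satisfies
\[
k_x=\ad(\lambda a+\hat h)\,k-k\ad(\lambda a+h).
\]
A block of $k$ between different eigenspaces of $\ad a$ cannot have a nonzero leading coefficient. So $k\in\exp\ad(z\kk[[z]])$, with coefficients in $\F$. Hence
\[
e^{-\ad T}\lambda^{\mu+\nu}=Y_\mu\,e^{-\ad\hat T}\lambda^\nu k .
\]
It follows that $e^{-\ad\hat T}$ is $\nu$-regular and $\sigma_\nu(\hat u)=\sigma_{\mu+\nu}(u)$. Clearly $\sigma_0=\mathrm{id}$. Taking $\nu=-\mu$ shows that $\hat u$ generates the same differential field as $u$. So its components are differentially independent, and $\sigma_\mu$ is birational. It is nondegenerate by the chain rule.

For $K=K_n(b)$ we have
\[
e^{\ad T}(D_K-\ad V^+)e^{-\ad T}=D_K-\ad(\lambda^nb+\eta),\qquad \eta=O(z).
\]
This operator commutes with \eqref{dress}, so $D_Kh=\eta_x-[\lambda a+h,\eta]$. Looking at the leading coefficient of $\pi\eta$ gives $\pi\eta=0$. Hence the operator commutes with $\lambda^\mu$, and
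\[
Y_\mu^{-1}(D_K-\ad V^+)Y_\mu=D_K-\ad(\lambda^nPb+O(z)).
\]
The left side is polynomial in $\lambda$, and $Pb=\hat V(b)$. So this operator is $D_K-\ad\hat V^+$. It commutes with $\partial-\ad(\lambda a+\hat u)$, which says that $D_K\hat u=K(\hat u)$.
\end{proof}

\subsection{The Classification of the Hierarchies}\label{s24}

Let $K=K_n(b)$ be a dispersive flow of $(\g,a)$, and let $\tilde K=\tilde K_{\tilde n}(\tilde b)$ be any flow of a second pair $(\tilde\g,\tilde a)$ with $\tilde\g$ simple. Let $\Psi$ be a nondegenerate substitution between them. Objects with a tilde are evaluated at $\tilde u=\Psi$, and we put $\tilde M=\tilde\g\otimes\F[\lambda]$.

Lemma \ref{module}(a),(b) remains valid for $\tilde M$. Indeed, the proofs work over the field of rational functions in the independent elements $\partial^l\Psi_i$. Both statements are linear, so they persist over $\F$. For (a), write operators with their coefficients on the right; then $\tilde\iota(v)=0$ is a linear system over the smaller field.

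\medskip\noindent\textbf{Step 1: the linearization is invertible.}
Put $S=\Psi'$. Linearizing $D_K\Psi=\tilde K(\Psi)$ gives
\begin{equation}\label{inter}
D_K(S)=\tilde K'S-SK'.
\end{equation}
Together with \eqref{noether} for both flows, this shows that $JS^*\tilde J^{-1}S$ is a differential recursion operator of $K$. By Proposition \ref{rec}, it is a constant. The constant is nonzero, because $S$ has a right inverse. Therefore $S$ is invertible, and $S^{-1}$, a multiple of $JS^*\tilde J^{-1}$, is a differential operator.

\medskip\noindent\textbf{Step 2: recovery of the spectral problem.}
By \eqref{inter}, $S^{-1}\tilde LS$ is a rational recursion operator of $K$. So it equals $m(L)$ for some $m\in\C(\lambda)$, and $m$ is not constant. We have $S^{-1}\tilde\mm\subset\D^\mm$, so Lemma \ref{module}(b) gives $S^{-1}\tilde\iota(\tilde M)\subset\iota(\hat M)$. By \eqref{iota}, the map $\iota^{-1}S^{-1}\tilde\iota$ has the form $v(\lambda)\mapsto Y(\lambda)v(m(\lambda))$. Here $Y\ne0$ has denominators in $\C[\lambda]$, and
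\begin{equation}\label{gauge}
Y_x=\ad(\lambda a+u)\,Y-Y\ad(m(\lambda)\tilde a+\tilde u).
\end{equation}

Suppose that $m$ has a pole at $\lambda_0\in\C$, and let $Y_0$ be the leading Laurent coefficient of $Y$ there. The most singular term of \eqref{gauge} gives $Y_0\tilde\mm=0$. For $\kappa\in\tilde\kk$, equation \eqref{gauge} reads $\nabla(Y\kappa)=-Y[\tilde u,\kappa]$, and $[\tilde u,\kappa]$ is $\tilde\mm$-valued. So $Y_0\kappa$ is annihilated by $\nabla$ at $\lambda=\lambda_0$, and it vanishes by Lemma \ref{jet}(c). Thus $Y_0=0$, a contradiction.

So $m$ is a polynomial. The operator $m(L)^l=S^{-1}\tilde L^lS$ has order $l\deg m$, and this order is at most $l$ plus a constant. Hence $m=c\lambda+c_0$ with $c\ne0$. Lemma \ref{module}(b) now gives $S^{-1}\tilde\iota(\tilde M)\subset\iota(M)$ and $S\iota(M)\subset\tilde\iota(\tilde M)$. Since $\iota$ and $\tilde\iota$ are injective, $Y$ is invertible, and both $Y$ and $Y^{-1}$ are polynomial in $\lambda$.

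\medskip\noindent\textbf{Step 3: recovery of the bracket.}
By \eqref{gauge}, the tensor $\beta=Y[Y^{-1}\cdot,Y^{-1}\cdot]$ is annihilated by $\nabla$. By Lemma \ref{jet}(c), it is a $\g$-invariant Lie bracket on $\g\otimes\C(\lambda)$. It is semisimple, since over $\F(\lambda)$ it is isomorphic to the bracket of $\tilde\g$. Its derivations are therefore inner, so $\ad y=\beta(\theta y,\cdot)$ for a unique linear map $\theta$. By invariance $\theta$ commutes with $\ad\g$, so it is a scalar.

Thus $\beta=r(\lambda)[\cdot,\cdot]$. The factor $r$ is a polynomial without zeros, since $Y^{\pm1}$ are polynomial. Hence it is constant. After multiplying $Y$ by a constant, we may assume that $Y$ is an isomorphism of Lie algebras.

\medskip\noindent\textbf{Step 4: recovery of $a$.}
The isomorphism $W=e^{\ad T}Ye^{-\ad\tilde T(m(\lambda))}$ over $\F((z))$ satisfies
\begin{equation}\label{W}
W_x=\ad(\lambda a+h)\,W-W\ad\big(m(\lambda)\tilde a+\tilde h(m(\lambda))\big).
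\end{equation}
Consider a nonzero block of $W$ from the $\tilde\gamma$-eigenspace of $\ad\tilde a$ to the $\gamma$-eigenspace of $\ad a$, with leading coefficient $X$. The two leading orders of \eqref{W} give $\gamma=c\tilde\gamma$ and $X_x=-c_0\tilde\gamma X$. By Lemma \ref{jet}(a), $c_0\tilde\gamma=0$. Since $W$ is invertible, we get $c_0=0$ and $W(c\tilde a)=a$.

The isomorphisms that send $c\tilde a$ to $a$ form a complex variety. It has the point $W$ over an extension field, so it is nonempty. Its components are cosets of the connected group $G^a$ with Lie algebra $\kk$. Compose $\Psi$ with a complex point of the component containing $W$. We may then assume that $\tilde\g=\g$, $\tilde a=a$, $m(\lambda)=\lambda$, and that $W$ is an $\F((z))$-point of $G^a$.

\medskip\noindent\textbf{Step 5: recovery of $\mu$.}
Decompose $\g$ into irreducible $\kk$-modules $N$. Each is preserved by $W$. Write
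\[
W|_N=\lambda^{d_N}(W_0+W_1z+\cdots),\qquad W_0\ne0 .
\]
By \eqref{W}, $W_0$ is constant and $(W_1)_x=\ad h_1\,W_0-W_0\ad\tilde h_1$. Let $\rho:N\to N/W_0N$ be the projection. Then $(\rho W_1)_x=\rho\,\ad h_1\,W_0$. The right side is a polynomial in $u$, so Lemma \ref{jet}(a) forces it to vanish.

The values of $h_1$ span $\kk$. Indeed, if $y_\pm$ are eigenvectors of $J$ with eigenvalues $\pm\gamma$, then \eqref{first} gives $h_1=[y_+,y_-]/\gamma$ at $u=y_++y_-$. So $W_0N$ is a submodule, and $W_0$ is invertible on $N$.

Suppose that the bracket $N\times N'\to N''$ is nonzero. Comparing leading terms in $W[y,y']=[Wy,Wy']$ gives $d_{N''}=d_N+d_{N'}$, and shows that the maps $W_0$ preserve this bracket. So the operator equal to $d_N$ on each $N$ is a derivation $\ad\mu$. It commutes with $\ad\kk$, so $\mu\in\zz$. The maps $W_0$ together form an automorphism of $\g$ fixing $a$. Composing $\Psi$ with it, we may assume that $W=\lambda^\mu(1+O(z))$.

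The definition of $W$ now reads $e^{-\ad T}\lambda^\mu=Y(1+O(z))$, which is the factorization \eqref{birk}. By Lemma \ref{reg}, $\mu\in Q^\vee$ and $Y=Y_\mu$. Then \eqref{gauge} gives $\Psi=\sigma_\mu$.

\medskip\noindent\textbf{Step 6: the flows, and uniqueness.}
Undoing the linear changes, we have $\Psi=\varphi\circ\sigma_\mu$ with $\varphi(a)=c\tilde a$. By Proposition \ref{schl} and \eqref{lin}, $c^{-n}\tilde K_n(\varphi b)$ and $\tilde K_{\tilde n}(\tilde b)$ agree at $\tilde u=\Psi$. By nondegeneracy they agree identically. Their linear parts give $\tilde n=n$ and $\varphi(b)=c^n\tilde b$. Conversely, Proposition \ref{schl} and \eqref{lin} show that every such $\varphi\circ\sigma_\mu$ is a substitution.

Two representations of the same $\Psi$ would give $\sigma_\nu(u)=\chi(u)$, where $\nu$ is the difference of the two lattice elements and $\chi$ is an automorphism. Then $(Y_\nu)_x=\ad U\,Y_\nu-Y_\nu\ad(\lambda a+\chi u)$. By Lemma \ref{jet}(a), $Y_\nu$ has entries in $\C[\lambda]$. So the automorphism $Y_\nu\chi$ commutes with $\ad\mm$, and it is the identity. By \eqref{birk}, $\lambda^\nu$ then contains no positive power of $\lambda$. Hence $\nu=0$ and $\chi=1$.

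We have proved the following theorem.

\begin{theorem}\label{main}
Let $\g,\tilde\g$ be complex simple Lie algebras with nonzero semisimple elements $a,\tilde a$. Let $K_n(b)$ be a dispersive flow of $(\g,a)$ and $\tilde K_{\tilde n}(\tilde b)$ any flow of $(\tilde\g,\tilde a)$. A nondegenerate substitution from the first to the second exists if and only if $\tilde n=n$ and there is an isomorphism $\varphi:\g\to\tilde\g$ with
\[
\varphi(a)=c\tilde a,\qquad \varphi(b)=c^n\tilde b\qquad\text{for some }c\in\C^* .
\]
These substitutions are exactly the maps $\varphi\circ\sigma_\mu$, with $\varphi$ as above and $\mu\in Q^\vee\cap\zz$. The pair $(\varphi,\mu)$ is unique. In particular, each of them is birational and carries the whole first hierarchy onto the second.
\end{theorem}

So there is no noninvertible Miura transformation between these flows. Both kinds of hypothesis are needed. Every $\Psi$ preserves the nondispersive flow $K_1(a)=u_x$, and the inclusion $\mathfrak{sp}(6)\subset\mathfrak{sl}(6)$ gives degenerate substitutions.

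\subsection{The Hierarchies Associated with $\mathfrak{sp}(6)$}\label{s25}

All automorphisms of $\mathfrak{sp}(6)$ are inner, and $a$ is conjugate to $\diag(a_1,a_2,a_3,-a_1,-a_2,-a_3)$. By Theorem \ref{main}, two hierarchies are equivalent exactly when their unordered triples $(a_1^2,a_2^2,a_3^2)$ are proportional. Passing to elementary symmetric functions, the distinct hierarchies correspond to the points of the weighted projective plane $\mathbb P(1,2,3)$. There is a two-parameter family with 18 fields, and there are two one-parameter families with 16 fields. There is exactly one hierarchy with each of 14, 12 and 10 fields, given by the triples $(1,1,0)$, $(1,1,1)$ and $(1,0,0)$.

The two hierarchies of \cite{BRYZ} have $(a_1,a_2,a_3)=(1,1,1)$ and $(1,-1,-1)$, so they are equivalent. Explicitly, take the symplectic map that fixes $e_1,e_4$ and sends $(e_2,e_3,e_5,e_6)$ to $(e_5,e_6,-e_2,-e_3)$. In the notation of \cite{BRYZ}, it conjugates $U_0$ to $U_1$, with
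\[
(u_1',\dots,u_{12}')=(-u_1,-u_2,-u_4,-u_3,u_5,u_6,-u_7,-u_8,-u_{10},-u_9,-u_{12},-u_{11}).
\]
It sends the initial values $(\alpha,\beta,\gamma)$ to $(\alpha,-\beta,-\gamma)$, so it also identifies the nonlocal flows considered there.

As an example, take this hierarchy in the form
\[
a=\begin{pmatrix}I_3&0\\0&-I_3\end{pmatrix},\qquad u=\begin{pmatrix}0&p\\q&0\end{pmatrix},\qquad p=p^t,\quad q=q^t .
\]
The flow $K_2(a)$ is
\begin{equation}\label{nls}
p_t=\tfrac12p_{xx}-pqp,\qquad q_t=-\tfrac12q_{xx}+qpq .
\end{equation}
Here $Q^\vee\cap\zz=\mathbb Za$. In the defining representation,
\[
e^{-T}\lambda^a=\begin{pmatrix}\lambda+O(z)&O(z^2)\\ \tfrac12q-\tfrac14q_xz+O(z^2)&z+O(z^2)\end{pmatrix}
=\begin{pmatrix}\lambda+\tfrac12q^{-1}q_x&-2q^{-1}\\ \tfrac12q&0\end{pmatrix}(1+O(z)).
\]
Inserting the polynomial factor into \eqref{gauge} gives
\[
\sigma_a:\qquad \hat p=-4q^{-1},\qquad \hat q=\tfrac14\,(q_{xx}-q_xq^{-1}q_x-qpq).
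\]
This is the transformation of \cite{SY} for symmetric matrices. By Theorem \ref{main}, every nondegenerate substitution of \eqref{nls} to itself is an integer power of $\sigma_a$ followed by $(p,q)\mapsto(gpg^t,(g^t)^{-1}qg^{-1})$ with $g\in GL(3,\C)$.

\section{Integrable Coupling Systems for the Hierarchies}\label{s3}

In this section we extend the classification to the Kronecker product couplings. Let $K=K_n(b)$ be a dispersive flow of a simple Lie algebra $\s$. Following \cite{MG,BRYZ}, take the spectral matrix
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix}\otimes(\lambda a+u)+\begin{pmatrix}0&1\\0&0\end{pmatrix}\otimes v .
\]
This is the spectral matrix of Section \ref{s21} for $A=\C[\varepsilon]/(\varepsilon^2)$, with potential $u+\varepsilon v$. The flow \eqref{flow} becomes the perturbation system of \cite{MF},
\begin{equation}\label{coup}
u_t=K(u),\qquad v_t=K'v .
\end{equation}
By \eqref{ham}, it is Hamiltonian, with density $\langle\delta H_n/\delta u,v\rangle$. On columns $(u,v)^t$, multiplication by $\varepsilon$ is the matrix $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.

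Consider a nondegenerate substitution from \eqref{coup} to a target of one of two kinds: the coupling of a flow $\tilde K$ of a simple Lie algebra, or a pair of uncoupled flows of simple Lie algebras. The target has a constant invertible Hamiltonian operator $\tilde J$ satisfying \eqref{noether}. It also has a constant recursion operator $\omega$. In the first case $\omega=\tilde\varepsilon$ is a nonzero nilpotent. In the second, $\omega=\diag(1,0)$ is a nontrivial idempotent.

Let $S$ be the Fr\'echet derivative of the substitution. As in Step 1, Proposition \ref{rec} gives
\[
JS^*\tilde J^{-1}S=f,\qquad 0\ne f\in A .
\]
Since $S^*$ has a left inverse, $S$ and $f$ have the same kernel on columns of rational operators.

Suppose that $f$ is a multiple of $\varepsilon$. Then the substitution does not depend on $v$, and its derivative $S_1$ with respect to $u$ is invertible. So $S_1^{-1}\omega S_1$ is a rational recursion operator of $K$ that is a nonzero nilpotent or a nontrivial idempotent. This is impossible in the field $\C(L)$.

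Hence $f$ is invertible, and $S$ has a differential inverse. Then $S^{-1}\omega S$ is a differential recursion operator of \eqref{coup}, so it belongs to $A$. Since $A$ has no nontrivial idempotent, the uncoupled target is excluded.

For the coupled target we get $s\,\tilde\varepsilon S=S\varepsilon$ with $s\in\C^*$. In blocks, this says that $S_{12}=0$ and $S_{22}=sS_{11}$. So $\tilde u=\Psi(u)$ is a nondegenerate substitution from $K$ to $\tilde K$, and $\tilde v-s\Psi'v$ depends only on $u$ and its derivatives. By Step 1 we can write this difference as $\Psi'G(u)$. By \eqref{inter}, the equation $\tilde v_t=\tilde K'\tilde v$ is equivalent to $D_KG=K'G$. The same computation proves the converse, and we obtain the following theorem.

\begin{theorem}\label{coupling}
Let $K$ be a dispersive flow. The nondegenerate substitutions from its coupling \eqref{coup} to the coupling of a flow $\tilde K$ are exactly
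\[
\tilde u=\Psi(u),\qquad \tilde v=\Psi'\,(sv+G(u)),
\]
where $\Psi=\varphi\circ\sigma_\mu$ is as in Theorem \ref{main}, $s\in\C^*$, and $G$ is a symmetry of $K$, that is, $D_KG=K'G$. In particular, two such couplings are equivalent if and only if their underlying flows are. No nondegenerate substitution takes \eqref{coup} to a pair of uncoupled flows \eqref{flow} of simple Lie algebras.
\end{theorem}

For example, the coupling of \eqref{nls} is obtained by adjoining
\[
p^*_t=\tfrac12p^*_{xx}-p^*qp-pq^*p-pqp^*,\qquad
q^*_t=-\tfrac12q^*_{xx}+q^*pq+qp^*q+qpq^*,
\]
where $p^*$ and $q^*$ are new symmetric matrix fields. This 24-field system is the local second flow of the coupling in \cite{BRYZ} with $\alpha=\beta=\gamma=1$ and zero starred initial values. It is not equivalent to two copies of \eqref{nls} by a substitution of any order.

\end{document}
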